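\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{\bfseries Finite-Gap Reductions of the Tangent KdV System:\\[2mm]
A Sharp Monodromy Classification in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

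\begin{document}
\maketitle

\begin{abstract}
We consider the stationary reductions of the hierarchy of
\[
 u_t=u_{xxx}+6uu_x,\qquad v_t=v_{xxx}+6(uv)_x
\]
over smooth real finite-gap potentials of any genus $g$. For traveling waves, that is for $g=1$, Salas expressed the tangent waves through moduli derivatives and gave a criterion for their periodicity. We extend both results to all $g$ and then determine exactly which monodromies occur. The number $d$ of independent secular modes equals the number of nontrivial Jordan blocks over a periodic potential, and it is the rank of the frequency map of the stationary KdV equation. We prove that $\lfloor g/2\rfloor+1\le d\le g$ for every smooth real $g$-gap potential, and that each integer in this range is attained by a periodic one. Consequently, Kolmogorov's nondegeneracy condition holds on all real $g$-gap tori if and only if $g\le2$. In genus at most two every constant forcing of the tangent equation has a bounded response. In each higher genus there are periodic potentials for which no nonzero constant forcing has one. The lower bound comes from counting zeros in a rational interpolation problem at the branch points, and the examples come from spectra with a cluster of thin bands.
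\end{abstract}

\section{Introduction}

The cnoidal waves of the Korteweg--de Vries equation are the first members of the family of finite-gap solutions. A $g$-gap solution satisfies an ordinary differential equation of order $2g$, the stationary KdV or Novikov equation, which is integrated on a hyperelliptic curve of genus $g$ \cite{Novikov1974,Lax1975,ItsMatveev1975,McKeanVanMoerbeke1975,DMN1976}. The linearization of that equation decides whether a finite-gap torus is a nondegenerate critical manifold and whether it satisfies the twist condition of KAM theory. Our aim is to find how degenerate this linearization can be.

The starting point is the tangent KdV system
\begin{equation}
\label{eq:tkdv}
 u_t=u_{xxx}+6uu_x,\qquad v_t=v_{xxx}+6(uv)_x .
\end{equation}
Salas \cite{Salas2026} studied its hierarchy and its traveling-wave reduction
\begin{equation}
\label{eq:tw}
 U''+3U^2-cU=A,\qquad V''+(6U-c)V=B .
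\end{equation}
The main theorem on this reduction in \cite{Salas2026} writes each tangent profile as $V=BU_A+\alpha U'+\beta U_E$, where $E$ is the energy. If $U$ has period $T$, then $V$ has the same period exactly when
\begin{equation}
\label{eq:salas}
 BT_A+\beta T_E=0,
\end{equation}
and the monodromy has a nontrivial Jordan block exactly when $T_E\ne0$. Finite-gap reductions are listed there as a direction for further work.

In genus $g$ the pair \eqref{eq:tw} is replaced by
\begin{equation}
\label{eq:reduced}
 \cF[U]=0,\qquad \cL V=B,
\end{equation}
where $\cF=0$ is the Novikov equation, $\cL$ is its linearization at $U$, and $B$ is a constant. Let $U$ be a smooth real $g$-gap potential. Let $R=\prod_{j=0}^{2g}(\lambda-e_j)$ be its spectral polynomial and $P\,d\lambda/(2\sqrt R)$ its quasimomentum differential. The solutions $V$ are parametrized by $g$ phase shifts and a variation $S$ of $R$ of degree at most $g$. The criterion \eqref{eq:salas} becomes the statement that $V$ is bounded if and only if
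\begin{equation}
\label{eq:criterionIntro}
 \sum_{j=0}^{2g}\frac{P(e_j)\,S(e_j)\,e_j^{\,i}}{R'(e_j)^2}=0,\qquad i=0,\dots,g-1 .
\end{equation}

The weights $P(e_j)$ change sign and depend transcendentally on the branch points, so \eqref{eq:criterionIntro} does not show how many of these conditions are independent. Let $d$ be the codimension of the bounded solutions among all solutions of $\cL V=0$. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}
\label{eq:mainIntro}
 \boxed{\ \lfloor g/2\rfloor+1\ \le\ d\ \le\ g\ }
\end{equation}
for every smooth real $g$-gap potential, and that every value permitted by \eqref{eq:mainIntro} occurs for a periodic potential. Over a periodic potential the monodromy is unipotent, with $d$ Jordan blocks of size two and all other blocks of size one. Thus \eqref{eq:mainIntro} lists all its possible Jordan forms.

There is a threshold at genus three. For $g\le2$ we always have $d=g$, and each forcing $B$ has a bounded response, unique up to phase shifts. For each $g\ge3$ there are periodic potentials over which every solution with $B\neq0$ is unbounded.

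The decomposition into moduli derivatives and the criterion \eqref{eq:criterionIntro} follow from classical finite-gap integration and from the isoperiodic deformation equation of \cite{EFMS1993,Krichever1994,GrinevichSchmidt1995}. They are derived in Sections~\ref{sec:setting}--\ref{sec:criterion}. The case $g=1$ of \eqref{eq:mainIntro} is the known monotonicity of the period in a cubic potential \cite{ChowSanders1986}. What is new, to our knowledge, is the lower bound for all $g\ge2$ and its sharpness, which occupy Sections~\ref{sec:lower}--\ref{sec:main}. Section~\ref{sec:relation} compares these results with other nondegeneracy theorems for KdV.

\section{Stationary reductions and spectral data}
\label{sec:setting}

Throughout, $g\ge1$, and $\cP_r$ is the space of real polynomials in $\lambda$ of degree at most $r$. A prime on such a polynomial means $d/d\lambda$.

Put $J_1=D_x^3+4uD_x+2u_x$ and $f_0=1$. Define differential polynomials $f_1,f_2,\dots$ without constant term by $D_xf_{i+1}=-\frac14J_1f_i$. Then $f_1=-u/2$ and $f_2=(u_{xx}+3u^2)/8$, and the $D_xf_i$ are, up to constant factors, the flows of the KdV hierarchy. Given $c_0=1$ and real constants $c_1,\dots,c_{g+1}$, set
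\[
 F_r=\sum_{i=0}^rc_if_{r-i},\qquad \cF=F_{g+1}.
\]
The tangent lift of the flow $D_x\cF$ is a symmetry of \eqref{eq:tkdv}. Its stationary equations, integrated once, are \eqref{eq:reduced}, with $c_{g+1}$ and $B$ as the integration constants. The operator $\cL$ has order $2g$ and a nonzero constant leading coefficient. We call a real solution of $\cL V=B$, for any constant $B$, a \emph{tangent wave}. Tangent waves form a space of dimension $2g+1$.

If $\cF[U]=0$, then $F=\sum_{r=0}^gF_r[U]\lambda^{g-r}$ satisfies $(J_1+4\lambda D_x)F=0$. Hence the \emph{spectral polynomial}
\begin{equation}
\label{eq:R}
 R(\lambda)=\tfrac12FF_{xx}-\tfrac14F_x^2+(U+\lambda)F^2
\end{equation}
is independent of $x$. The same quadratic expression takes the value $\lambda$ on the formal series $f=\sum f_i\lambda^{-i}$. Since $F=\lambda^g(\sum c_i\lambda^{-i})f+O(\lambda^{-2})$, we get
\begin{equation}
\label{eq:top}
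 R(\lambda)=\lambda^{2g+1}\bigl(1+c_1\lambda^{-1}+\dots+c_{g+1}\lambda^{-g-1}\bigr)^2+O(\lambda^{g-1}).
\end{equation}
So the coefficients of $\lambda^{2g},\dots,\lambda^g$ determine $c_1,\dots,c_{g+1}$ successively, and the remaining $g$ coefficients are first integrals.

Suppose that $R$ has real simple zeros $e=(e_0<\dots<e_{2g})$. For $1\le j\le g$ we call
\[
 \Sigma_j=[e_{2j-2},e_{2j-1}],\qquad G_j=(e_{2j-1},e_{2j})
\]
the $j$th \emph{band} and the $j$th \emph{gap}. The half-line $[e_{2g},\infty)$ is not counted as a band. A polynomial whose integral against $|R|^{-1/2}$ vanishes over every gap has a zero in every gap. If it lies in $\cP_{g-1}$, it is therefore zero. It follows that there is a unique monic $P$ of degree $g$ with
\begin{equation}
\label{eq:P}
 \int_{G_j}\frac{P\,d\lambda}{\sqrt{|R|}}=0,\qquad j=1,\dots,g,
\end{equation}
and that $P$ has one simple zero in each gap and no other zeros. The \emph{wavenumbers} are
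\begin{equation}
\label{eq:k}
 k_j=2\pi(\nu_1+\dots+\nu_j),\qquad
 \nu_j=\frac1{2\pi}\int_{\Sigma_j}\frac{|P|\,d\lambda}{\sqrt R}.
\end{equation}
Both $P$ and $k=(k_1,\dots,k_g)$ depend analytically on $e$.

We quote the following classical result from \cite{ItsMatveev1975,DMN1976}; see also \cite[Chapter~1]{GesztesyHolden2003}.

\begin{proposition}[Finite-gap integration]
\label{prop:classical}
There is a real-analytic function $\cU(\theta;e)$ of $\theta\in\mathbb T^g=(\R/2\pi\mathbb Z)^g$ and $e_0<\dots<e_{2g}$ with the following properties. The smooth real $g$-gap potentials $U$ for which $-D_x^2-U$ has spectrum $\Sigma_1\cup\dots\cup\Sigma_g\cup[e_{2g},\infty)$ are the functions
\begin{equation}
\label{eq:U}
 U(x)=\cU(\theta+k(e)x;e).
\end{equation}
They solve the Novikov equation with spectral polynomial $R=\prod(\lambda-e_j)$. For fixed $e$, the map $\theta\mapsto(U(0),\dots,U^{(2g-1)}(0))$ is an embedding of $\mathbb T^g$.
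\end{proposition}

Here $\cU$ is given by the Its--Matveev formula, and the inverse of the embedding is the Abel map of the Dirichlet divisor. From now on a \emph{$g$-gap potential} is a function of the form \eqref{eq:U}. The embedding property has two consequences that we use below. The \emph{phase modes} $\cU_{\theta_j}(\theta+kx;e)$, $1\le j\le g$, are linearly independent functions of $x$. Also, $T$ is a period of $U$ if and only if $Tk\in2\pi\mathbb Z^g$.

\section{Moduli derivatives and monodromy}

Fix a $g$-gap potential \eqref{eq:U}. For $S=\sum_{j=0}^gs_j\lambda^j\in\cP_g$ and small real $t$, let $e(t)$ be the zeros of $R+tS$. A dot denotes $d/dt$ at $t=0$. The vectors $\dot e$ and $\dot k=\dot k(S)$ are linear in $S$.

\begin{theorem}[Tangent waves in genus $g$]
\label{thm:decomp}
Every tangent wave has a unique representation
\begin{equation}
\label{eq:V}
 V_{S,\alpha}(x)=\Bigl[\bigl(\alpha+x\,\dot k(S)\bigr)\cdot\nabla_\theta\cU+\dot e\cdot\nabla_e\cU\Bigr](\theta+kx;e),
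 \qquad (S,\alpha)\in\cP_g\times\R^g,
\end{equation}
and $\cL V_{S,\alpha}=-s_g/2$. The wave is bounded on $\R$ if and only if $\dot k(S)=0$. If $U$ has period $T$, then
\begin{equation}
\label{eq:monodromy}
 V_{S,\alpha}(x+T)=V_{S,\,\alpha+T\dot k(S)}(x),
\end{equation}
so the bounded tangent waves are precisely the $T$-periodic ones.
\end{theorem}

\begin{proof}
The function \eqref{eq:V} is the $t$-derivative of $\cU(\theta+t\alpha+k(e(t))x;e(t))$. By \eqref{eq:top}, the constants $c_1,\dots,c_g$ do not change along this family, while $\dot c_{g+1}=s_g/2$. Differentiating $\cF=0$ gives $\cL V_{S,\alpha}=-s_g/2$.

Suppose $V_{S,\alpha}=0$. The right side of \eqref{eq:R} is a differential polynomial in $U$ that involves only the constants $c_1,\dots,c_g$. Its $t$-derivative therefore vanishes, so $S=0$. Then $\alpha=0$ because the phase modes are independent. The linear map $(S,\alpha)\mapsto V_{S,\alpha}$ is thus injective, and it is onto because both spaces have dimension $2g+1$.

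In \eqref{eq:V} all terms are bounded except $x$ times the quasi-periodic function $\dot k\cdot\nabla_\theta\cU(\theta+kx;e)$. If $\dot k\neq0$, this function is not identically zero, so it does not tend to zero at infinity and $V_{S,\alpha}$ is unbounded. Finally, \eqref{eq:monodromy} follows from $Tk\in2\pi\mathbb Z^g$.
\end{proof}

The homogeneous equation $\cL V=0$ corresponds to $S\in\cP_{g-1}$. The number $d$ of the introduction is therefore
\begin{equation}
\label{eq:d}
 d=\operatorname{rank}\bigl(\dot k:\cP_{g-1}\to\R^g\bigr),
\end{equation}
and it depends only on $e$. In the periodic case, \eqref{eq:monodromy} shows that the monodromy $\mathsf M$ of $\cL V=0$ satisfies
\begin{equation}
\label{eq:jordan}
 (\mathsf M-1)^2=0,\qquad \operatorname{rank}(\mathsf M-1)=d .
\end{equation}

\section{An algebraic criterion for bounded tangent waves}
\label{sec:criterion}

\begin{definition}[Admissible pairs]
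A pair $(N,S)\in\cP_g\times\cP_g$ is admissible if
\begin{equation}
\label{eq:interp}
 N(e_j)R'(e_j)=P(e_j)S(e_j),\qquad j=0,\dots,2g .
\end{equation}
Equivalently, there is a polynomial $M$ with
\begin{equation}
\label{eq:M}
 NR'-PS=MR .
\end{equation}
\end{definition}

The equivalence of (i) and (ii) below is a form of the isoperiodic deformation equation; compare \cite[equation~(9)]{GrinevichSchmidt1995}. We include the short proof.

\begin{proposition}[Vanishing of the drift]
\label{prop:criterion}
For $S\in\cP_g$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\dot k(S)=0$;
\item $(N,S)$ is admissible for some $N\in\cP_g$;
\item $S$ satisfies \eqref{eq:criterionIntro}.
\end{enumerate}
In particular, $d$ is the rank of the Hankel matrix $(\mu_{i+j})_{i,j=0}^{g-1}$, where $\mu_i=\sum_lP(e_l)e_l^{\,i}/R'(e_l)^2$.
\end{proposition}

\begin{proof}
On the curve $y^2=R(\lambda)$ consider $\Omega=P\,d\lambda/y$. The loops around the gaps and around the bands form a basis of homology. The periods of $\Omega$ over them are $0$ and $\pm4\pi\nu_j$, respectively. Differentiating at fixed $\lambda$ gives
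\[
 \dot\Omega=\frac{2R\dot P-PS}{2y^3}\,d\lambda,\qquad \dot P\in\cP_{g-1}.
\]
The gap periods of $\dot\Omega$ vanish, and (i) says that its band periods vanish too. For any polynomial $N$,
\begin{equation}
\label{eq:exact}
 \dot\Omega-d\Bigl(\frac Ny\Bigr)=\frac{2R(\dot P-N')+NR'-PS}{2y^3}\,d\lambda .
\end{equation}

Assume (i). The differential $\dot\Omega$ is regular at infinity and has at most double poles at the points $e_j$. It is odd under $y\mapsto-y$, so it has no residues. It therefore has an odd meromorphic primitive, regular at infinity and with at most simple poles at the $e_j$. Such a function is $N/y$ with $\deg N\le g$. By \eqref{eq:exact}, $R$ divides $NR'-PS$. We may replace $N$ by its real part, and (ii) follows.

Assume (ii). Then $\deg M\le g-1$, and the right side of \eqref{eq:exact} is $(2\dot P-2N'+M)\,d\lambda/(2y)$. Its numerator lies in $\cP_{g-1}$ and its gap periods vanish, so it is zero. Hence $\dot\Omega$ is exact and (i) holds.

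Finally, let $N\in\cP_{2g}$ be the polynomial determined by \eqref{eq:interp}. Partial fractions give
\[
 \frac NR=\sum_j\frac{P(e_j)S(e_j)}{R'(e_j)^2}\,\frac1{\lambda-e_j}.
\]
We have $\deg N\le g$ exactly when this function is $O(\lambda^{-g-1})$ at infinity, which is (iii).
\end{proof}

Condition \eqref{eq:interp} is a rational interpolation problem. As usual for such problems, its solutions are the multiples of a single one.

\begin{proposition}[The minimal pair]
\label{prop:type}
There is an admissible pair $(N_0,S_0)$ with $N_0S_0\neq0$, unique up to a constant factor, such that the admissible pairs are exactly the multiples $(WN_0,WS_0)$ lying in $\cP_g\times\cP_g$, with $W$ a polynomial. Put $n=\deg N_0$ and $m=\deg S_0$. Then:
\begin{enumerate}[label=(\roman*)]
\item $d=\max(n-1,m)$;
\item the bounded tangent waves form a space of dimension $2g+1-\max(n,m)$;
\item a bounded tangent wave with $B\ne0$ exists if and only if $n\le m$.
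\end{enumerate}
\end{proposition}

\begin{proof}
The system \eqref{eq:interp} has $2g+1$ equations and $2g+2$ unknowns, so a nonzero admissible pair exists. Since $P(e_j)R'(e_j)\ne0$, neither component of a nonzero pair is the zero polynomial. For two admissible pairs, $N\widetilde S-\widetilde NS$ lies in $\cP_{2g}$ and vanishes at all $2g+1$ points $e_j$, so it is zero. All nonzero pairs thus have the same quotient $N_1/S_1$, which we write in lowest terms. The polynomials $W$ for which $R$ divides $W(N_1R'-PS_1)$ form an ideal. If $W_0$ generates it, then $(N_0,S_0)=(W_0N_1,W_0S_1)$ has the stated property.

By Proposition~\ref{prop:criterion}, the kernel of $\dot k$ on $\cP_g$ consists of the polynomials $WS_0$ with $\deg W\le g-\max(n,m)$. Its intersection with $\cP_{g-1}$ is given by $\deg W\le g-\max(n,m+1)$. Counting dimensions proves (i) and, after adding the $g$ phase modes, (ii). The kernel contains a polynomial of degree exactly $g$ if and only if $n\le m$, which proves (iii).
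\end{proof}

We call $(n,m)$ the \emph{type} of the spectrum. By definition $n,m\le g$.

\begin{remark}[Lie invariance]
Galilean boosts and scalings act on the spectrum by $\lambda\mapsto a\lambda+b$ with $a>0$. These substitutions preserve \eqref{eq:P} and, up to constant factors, \eqref{eq:interp}. The type and the number $d$ are therefore constant on symmetry orbits.
\end{remark}

\section{A degree bound from zero counting}
\label{sec:lower}

By Proposition~\ref{prop:type}, a small value of $d$ requires an interpolant of small degree. The next theorem limits how small that degree can be. Counting zeros in the gaps is a familiar device for real finite-gap spectra \cite{Levermore1988,BikbaevKuksin1993}. Here we apply it to a polynomial built from the interpolant and combine it with a second count on the bands.

\begin{theorem}[Degree bound]
\label{thm:degree}
If a real $g$-gap spectrum has type $(n,m)$ with $m<g$, then
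\[
 n+m\ge g+2 .
\]
\end{theorem}

\begin{proof}
Write $(N,S)$ for the minimal pair and define $M$ by \eqref{eq:M}. Suppose that $m<g$ and $n+m\le g+1$. Put
\begin{equation}
\label{eq:ZK}
 Z=NS,\qquad K=2(N'S-NS')+MS .
\end{equation}
Zeros are counted with multiplicity.

\smallskip
\emph{Step 1: the zeros of $Z$.}
By \eqref{eq:interp}, at each $e_j$ either $N$ and $S$ both vanish, or $Z(e_j)$ is nonzero and has the sign of $P(e_j)R'(e_j)$. On a band $P$ has constant sign, while $R'$ is positive at the left end and negative at the right end.

Call a band \emph{regular} if $Z$ vanishes at neither end. A regular band contains an odd number of zeros of $Z$, and any other band contains at least two. There are $g$ bands and $\deg Z\le g+1$. Hence each regular band contains exactly one zero, and
\begin{equation}
\label{eq:signZ}
 Z'P<0\quad\text{at the zero of $Z$ in a regular band}.
\end{equation}
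There is no room for a double zero at $e_{2g}$, so $Z(e_{2g})>0$. Two configurations remain.
\begin{enumerate}[label=(\alph*)]
\item All bands are regular, and $Z$ has at most one zero outside them.
\item Exactly one band is not regular. One of its ends is a simple zero of both $N$ and $S$, and all other zeros of $Z$ lie in the regular bands.
\end{enumerate}
In both configurations $Z$ has no zero in a gap. This is clear in (b). In (a), $PR'$ has the same sign at the two ends of a gap, so the number of zeros in the gap is even, and it is at most one.

\smallskip
\emph{Step 2: the zeros of $K$.}
With $y^2=R$, equation \eqref{eq:M} can be written as
\begin{equation}
\label{eq:parts}
 \frac Py=\frac d{d\lambda}\Bigl(\frac{2Ny}S\Bigr)-\frac{K\,y}{S^2}.
\end{equation}
By Step 1, $N/S$ has no pole in the closure of a gap. The function $K/S^2=2(N/S)'+M/S$ has there at most a simple pole at an endpoint, so $Ky/S^2$ is integrable. Integrate \eqref{eq:parts} over $G_j$. The boundary terms vanish, and \eqref{eq:P} gives
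\[
 \int_{G_j}\frac{K\sqrt{|R|}}{S^2}\,d\lambda=0 .
\]
Thus $K$ has a zero in each of the $g$ gaps.

Since $\deg(PS)<2g$, equation \eqref{eq:M} gives $M/N\sim(2g+1)/\lambda$ at infinity. Therefore
\[
 \frac KZ=\frac{2N'}N-\frac{2S'}S+\frac MN\sim\frac{2(n-m)+2g+1}{\lambda},
\]
and the last numerator is positive. So $\deg K=n+m-1\le g$, and the leading coefficients of $K$ and $Z$ have the same sign $\kappa\in\{1,-1\}$. It follows that $n+m=g+1$, and that $K$, like $P$, has one simple zero in each gap and no other zeros. In particular,
\begin{equation}
\label{eq:signK}
 \kappa KP>0\quad\text{on }\R\setminus(G_1\cup\dots\cup G_g).
\end{equation}
From $n+m=g+1$, $m<g$ and $n\le g$ we also obtain $n\ge2$ and $m\ge1$.

\smallskip
\emph{Step 3: comparison of signs.}
Equations \eqref{eq:ZK} and \eqref{eq:M} give
\begin{align}
 K&=-2Z' &&\text{at a zero of }S,\label{eq:atS}\\
 K&=2Z'-PS^2/R &&\text{at a zero of $N$ where }R\ne0.\label{eq:atN}
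\end{align}
Consider the zero of $Z$ in a regular band, where $R>0$. If it is a zero of $S$, then $KP>0$ there by \eqref{eq:signZ} and \eqref{eq:atS}, so $\kappa=1$. If it is a zero of $N$, then $KP<0$ there by \eqref{eq:signZ} and \eqref{eq:atN}, so $\kappa=-1$.

Suppose $\kappa=1$. Then $N$ has no zero in a regular band. In both (a) and (b) this leaves $N$ with at most one zero in $\C$, contrary to $n\ge2$.

Suppose $\kappa=-1$. Since $Z(e_{2g})>0$, the polynomial $Z$ has a zero $z>e_{2g}$. We are then in configuration (a), $z$ is the only zero outside the bands, and $Z'(z)<0$. The zeros in the bands all belong to $N$, and $m\ge1$, so $S(z)=0$. By \eqref{eq:atS}, $K(z)>0$. As $P(z)>0$, this contradicts \eqref{eq:signK}.
\end{proof}

\section{Thin bands and periodic potentials of extremal type}
\label{sec:examples}

We now show that equality in Theorem~\ref{thm:degree} occurs for every possible splitting of the degrees.

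\begin{theorem}[Extremal types]
\label{thm:examples}
For all integers $2\le m\le g$ there is a periodic $g$-gap potential whose spectrum has type $(g+2-m,\,m)$.
\end{theorem}

The spectrum will have $g-m$ isolated thin bands, each containing a zero of $N$. It will also have a cluster of $m$ much thinner bands near $-1$, each containing a zero of $S$.

Put $\cI=\{1,\dots,g-m\}$, which may be empty, and $\cJ=\{g-m+1,\dots,g\}$. Let $\mathcal W\subset\R^{3g+1}$ be the open set of parameters $w=(a,r,\tau,\xi)$ with
\[
 a_1>\dots>a_{g-m}>1,\qquad a_{g-m+1}>\dots>a_g>0,\qquad \xi>0,
\]
and with $r_j>0$ and $|\tau_j|<1$ for $1\le j\le g$. For large $L$ set $\delta=\exp(-L)$ and
\begin{equation}
\label{eq:bands}
\begin{aligned}
 b_i&=-a_i^2, & \varepsilon_i&=r_i\delta && (i\in\cI),\\
 b_j&=-1-a_j\delta^2,\qquad & \varepsilon_j&=\delta^{2+r_j}\qquad && (j\in\cJ).
\end{aligned}
\end{equation}
We take
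\[
 R(\lambda)=\lambda\prod_{j=1}^g\bigl((\lambda-b_j)^2-\varepsilon_j^2\bigr),\qquad
 \Pi(\lambda)=\prod_{j=1}^g(\lambda-b_j).
\]
All estimates in this section refer to $L\to\infty$ and are uniform for $w$ in compact subsets of $\mathcal W$. Let $h$ be the largest of the numbers $\varepsilon_j$ and $\varepsilon_j/|b_j-b_l|$, $l\ne j$. By \eqref{eq:bands}, $h$ is exponentially small in $L$. For large $L$ the bands are therefore $\Sigma_j=[b_j-\varepsilon_j,b_j+\varepsilon_j]$, and $e_{2g}=0$.

The logarithmic kernel in the next proof is the one that governs the small-dispersion and thin-band limits of KdV \cite{LaxLevermore1983,Venakides1989}. We derive the estimates directly because the band centers in \eqref{eq:bands} coalesce.

\begin{proposition}[Thin-band asymptotics]
\label{prop:thin}
We have $L\nu_j\to\sigma_j$ for $1\le j\le g$, where
\begin{equation}
\label{eq:sigma}
 \sigma_i=a_i\quad(i\in\cI),\qquad
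 \sigma_j=\frac{r_j^{-1}}{1+2\sum_{l\in\cJ}r_l^{-1}}\quad(j\in\cJ).
\end{equation}
Moreover,
\begin{equation}
\label{eq:edge}
 \frac{R'(0)}{P(0)}=\Pi(0)\,(1+o(1)),\qquad
 \frac{R'(b_j\pm\varepsilon_j)}{P(b_j\pm\varepsilon_j)}
 =\pm\frac{L\varepsilon_j\sqrt{|b_j|}\,\Pi'(b_j)}{\sigma_j}\,(1+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu$ be the positive measure $|P|\,d\lambda/(2\pi\sqrt R)$ on the bands, so that $\nu(\Sigma_j)=\nu_j$. Off the spectrum choose the branch $y\sim\lambda^g\sqrt\lambda$ with $\operatorname{Im}\sqrt\lambda>0$, and put
\[
 \gamma(\lambda)=\operatorname{Im}\int_0^\lambda\frac{P\,d\lambda}{2y}.
\]
This function is single-valued because the band periods are real. It is harmonic off the spectrum and continuous in $\C$, and it vanishes on the spectrum by \eqref{eq:P}. On the upper side of each band $P/y=|P|/\sqrt R$, and on the lower side the sign is opposite. Hence $\Delta\gamma=2\pi\nu$ in $\C\setminus[0,\infty)$.

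The difference $\gamma-\operatorname{Im}\sqrt\lambda$ vanishes on $[0,\infty)$. Its gradient is $O(|\lambda|^{-3/2})$ at infinity, so it also tends to zero there. By the maximum principle it equals minus the Green potential of $\nu$ in $\C\setminus[0,\infty)$. On the bands this identity reads
\begin{equation}
\label{eq:green}
 \sqrt{|\lambda|}=\int\log\frac{\bigl(\sqrt{|\lambda|}+\sqrt{|t|}\bigr)^2}{|\lambda-t|}\,d\nu(t).
\end{equation}

Average \eqref{eq:green} over $\lambda\in\Sigma_j$ with respect to the arcsine distribution. For $t\in\Sigma_j$, the average of $\log|\lambda-t|$ is $\log(\varepsilon_j/2)$. With $|\nu|=\sum\nu_l$ we obtain
\[
 \sqrt{|b_j|}+o(1)=\nu_j\log\frac1{\varepsilon_j}+\sum_{l\ne j}\nu_l\log\frac1{|b_j-b_l|}+O(|\nu|).
\]
The logarithms in the sum are bounded below, and $\log(1/\varepsilon_j)\ge L-O(1)$. Summing over $j$ gives $|\nu|=O(1/L)$. Inserting \eqref{eq:bands} then yields
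\[
 a_i=L\nu_i+o(1)\quad(i\in\cI),\qquad
 1=r_jL\nu_j+2\sum_{l\in\cJ}L\nu_l+o(1)\quad(j\in\cJ).
\]
Solving this linear system gives \eqref{eq:sigma}.

Next write
\[
 \frac P\Pi=1-\sum_{l=1}^g\frac{\eta_l}{\lambda-b_l},\qquad |\eta|=\sum_l\eta_l .
\]
Each $\eta_l=-P(b_l)/\Pi'(b_l)$ is positive, because $P$ has one zero in each gap. For $\lambda\in\Sigma_j$,
\begin{align}
 P(\lambda)&=\Pi'(b_j)\bigl(-\eta_j+O(h(1+|\eta|))\bigr),\label{eq:Pband}\\
 R(\lambda)&=b_j\Pi'(b_j)^2\bigl((\lambda-b_j)^2-\varepsilon_j^2\bigr)(1+O(h)).\label{eq:Rband}
\end{align}
Substitution in \eqref{eq:k} gives $2\sqrt{|b_j|}\,\nu_j=\eta_j+O(h(1+|\eta|))$. Summing over $j$ shows that $|\eta|=O(1/L)$. Since $Lh\to0$, it follows that $L\eta_j=2\sqrt{|b_j|}\,\sigma_j+o(1)$. Now \eqref{eq:Pband} and \eqref{eq:Rband} give
\[
 P(b_j\pm\varepsilon_j)=-\eta_j\Pi'(b_j)(1+o(1)),\qquad
 R'(b_j\pm\varepsilon_j)=\pm2\varepsilon_jb_j\Pi'(b_j)^2(1+o(1)).
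\]
As $b_j<0$, their quotient is the second formula in \eqref{eq:edge}. The first follows from $P(0)=\Pi(0)(1+O(|\eta|))$ and $R'(0)=\Pi(0)^2(1+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Define
\begin{equation}
\label{eq:ansatz}
 N=\Bigl(\frac{\lambda}{L\delta^2}+\xi\Bigr)(\lambda+1)\prod_{i\in\cI}(\lambda-b_i-\tau_i\varepsilon_i),
 \qquad
 S=\prod_{j\in\cJ}(\lambda-b_j-\tau_j\varepsilon_j).
\end{equation}
Their degrees are $g+2-m\le g$ and $m\le g$. For large $L$ they are coprime, since the zeros of $S$ lie inside the clustered bands and no zero of $N$ does. The pair is admissible exactly when $X=NR'/(PS)$ equals $1$ at all $2g+1$ branch points.

Put $Q(\lambda)=\prod_{i\in\cI}(\lambda+a_i^2)$ and $\Pi_\cJ=\Pi/Q$. Write $\simeq$ for equality up to a factor $1+o(1)$. Then $N(0)\simeq\xi Q(0)$ and $S(0)\simeq\Pi_\cJ(0)$. For $i\in\cI$ and $j\in\cJ$,
\begin{align*}
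 N(b_i\pm\varepsilon_i)&\simeq\pm\frac{b_i(b_i+1)Q'(b_i)\,\varepsilon_i(1\mp\tau_i)}{L\delta^2},
 & S(b_i\pm\varepsilon_i)&\simeq\Pi_\cJ(b_i),\\
 N(b_j\pm\varepsilon_j)&\simeq\frac{a_jQ(-1)}L,
 & S(b_j\pm\varepsilon_j)&\simeq\pm\Pi_\cJ'(b_j)\,\varepsilon_j(1\mp\tau_j).
\end{align*}
Also $\Pi'(b_i)=Q'(b_i)\Pi_\cJ(b_i)$ and $\Pi'(b_j)\simeq Q(-1)\Pi_\cJ'(b_j)$. Combining these formulas with \eqref{eq:edge}, we find
\begin{equation}
\label{eq:limits}
\begin{aligned}
 X(0)&\to\xi\,Q(0)^2,\\
 X(b_i\pm\varepsilon_i)&\to r_i^2\,a_i^2(a_i^2-1)\,Q'(-a_i^2)^2\,(1\mp\tau_i) &&(i\in\cI),\\
 X(b_j\pm\varepsilon_j)&\to\frac{a_j\,Q(-1)^2}{\sigma_j\,(1\mp\tau_j)} &&(j\in\cJ).
\end{aligned}
\end{equation}

Let $\Psi_L(w)\in\R^{3g+1}$ consist of the $g$ numbers $L\nu_j$, followed by the $2g+1$ values of $X$. On each compact subset of $\mathcal W$, the map $\Psi_L$ is continuous for large $L$. It converges there uniformly to the map $\Psi$ given by \eqref{eq:sigma} and \eqref{eq:limits}. Choose rational numbers
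\[
 \sigma_1^*>\dots>\sigma_{g-m}^*>1,\qquad
 \sigma_{g-m+1}^*>\dots>\sigma_g^*>0,\qquad
 \sum_{j\in\cJ}\sigma_j^*<\frac12,
\]
and put $p^*=(\sigma^*,1,\dots,1)$.

For $p$ near $p^*$, the equation $\Psi(w)=p$ can be solved in three steps. First, the components $\sigma$ of $p$ determine
\[
 a_i=\sigma_i\quad(i\in\cI),\qquad
 r_j=\frac{1-2\sum_{l\in\cJ}\sigma_l}{\sigma_j}\quad(j\in\cJ),
\]
and hence $Q$. Second, the quotient of the two values prescribed at the ends of a band determines the corresponding $\tau_j$. Third, \eqref{eq:limits} determines positive values of $\xi$, of $r_i$ for $i\in\cI$, and of $a_j$ for $j\in\cJ$. At $p=p^*$ we get $\tau=0$ and $a_j=\sigma_j^*/Q(-1)^2$ for $j\in\cJ$, so the solution lies in $\mathcal W$. We have thus constructed a continuous map $\Phi$ from a closed ball $\mathcal B$ centered at $p^*$ into $\mathcal W$, with $\Psi\circ\Phi=\mathrm{id}$.

For large $L$, the map $p\mapsto p^*+p-\Psi_L(\Phi(p))$ sends $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point $p$, and $w=\Phi(p)$ satisfies $\Psi_L(w)=p^*$ exactly.

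For this $w$ the pair \eqref{eq:ansatz} is admissible. It is coprime, so it is the minimal pair, and the type is $(g+2-m,m)$. Moreover $\nu_j=\sigma_j^*/L$ for all $j$. If $q$ is a common denominator of the $\sigma_j^*$, then $qLk\in2\pi\mathbb Z^g$ by \eqref{eq:k}. Every potential \eqref{eq:U} with this spectrum therefore has period $qL$.
\end{proof}

\section{Classification of the monodromy}
\label{sec:main}

\begin{theorem}[Sharp classification in every genus]
\label{thm:main}
Let $g\ge1$. For a smooth real $g$-gap potential $U$, let $d$ be the codimension of the bounded solutions in the solution space of $\cL V=0$.
\begin{enumerate}[label=(\roman*)]
\item For every $U$ we have $\lfloor g/2\rfloor+1\le d\le g$. If $U$ is periodic, the monodromy is unipotent, with $d$ Jordan blocks of size two and $2g-2d$ blocks of size one.
\item Every integer $d$ in this range occurs for a periodic $U$.
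\item If $g\le2$, then for every $U$ and every $B$ the equation $\cL V=B$ has a bounded solution, unique modulo the phase modes. If $g\ge3$, there is a periodic $U$ for which it has no bounded solution for any $B\ne0$.
\item If $g\ge2$, the space of all bounded tangent waves, with $B$ free, has dimension between $g+1$ and $g+\lfloor g/2\rfloor$. Each of these dimensions occurs for a periodic $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(n,m)$ be the type. We use Proposition~\ref{prop:type} throughout.

(i) If $m=g$, then $d=g$. If $m<g$, Theorem~\ref{thm:degree} gives $2d\ge(n-1)+m\ge g+1$. The upper bound is clear from \eqref{eq:d}, and the Jordan form follows from \eqref{eq:jordan}.

(ii) For $g=1$ every potential is periodic and $d=1$. Let $g\ge2$ and $\lfloor g/2\rfloor+1\le m\le g$. The potential of Theorem~\ref{thm:examples} has $d=\max(g+1-m,m)=m$.

(iii) For $g\le2$, part (i) gives $d=g$, so $\dot k:\cP_{g-1}\to\R^g$ is bijective. For each $B$ there is then exactly one $S\in\cP_g$ with $s_g=-2B$ and $\dot k(S)=0$, and Theorem~\ref{thm:decomp} applies. For $g\ge3$, take $m=2$ in Theorem~\ref{thm:examples}. The type is $(g,2)$, so $n>m$.

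(iv) We have $g/2+1\le\max(n,m)\le g$. The lower bound comes from Theorem~\ref{thm:degree} when $m<g$, and from $g\ge2$ when $m=g$. Each integer $m$ in this interval is the value of $\max(n,m)$ for the type $(g+2-m,m)$. The dimension in question is $2g+1-\max(n,m)$.
\end{proof}

The possibilities in low genus are as follows.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
genus $g$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
Jordan blocks of size two & 1 & 2 & 2, 3 & 3, 4 & 3, 4, 5 & 4, 5, 6\\
dimension of the bounded tangent waves & 2 & 3 & 4 & 5, 6 & 6, 7 & 7, 8, 9\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}[Traveling waves]
For $g=1$, multiplying \eqref{eq:reduced} by $8$ gives \eqref{eq:tw}, with $c=4c_1$, $A=-8c_2$ and a rescaled $B$. With $E=\frac12U'^2+U^3-\frac c2U^2-AU$, formula \eqref{eq:R} becomes
\[
 R=\lambda\Bigl(\lambda+\frac c4\Bigr)^2-\frac A4\Bigl(\lambda+\frac c4\Bigr)-\frac E8 .
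\]
In the normalization of \eqref{eq:tw}, the wave $BU_A+\alpha U'+\beta U_E$ corresponds to $S=-\frac18\bigl(2B(\lambda+c/4)+\beta\bigr)$. Since $T=2\pi/k_1$, the condition $\dot k(S)=0$ is \eqref{eq:salas}. The equality $d=1$ recovers the fact that $T_E\ne0$ for every cnoidal wave.
\end{remark}

\section{Hamiltonian interpretation and relation to other nondegeneracy results}
\label{sec:relation}

For fixed $c_1,\dots,c_{g+1}$, the Novikov equation is the Euler--Lagrange equation of a linear combination of KdV integrals, which we call the Novikov functional. It is also a completely integrable Hamiltonian system with $g$ degrees of freedom and time $x$ \cite{Novikov1974,Lax1975,BogoyavlenskiiNovikov1976}. The tori of Proposition~\ref{prop:classical} are Liouville tori of this system, labeled by the $g$ lowest coefficients of $R$, and $k$ is their frequency vector. By \eqref{eq:d}, $d$ is the rank of the frequency map, that is, of the Hessian of the Hamiltonian in action variables. Kolmogorov's condition is the equality $d=g$.

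\begin{corollary}[The threshold at genus three]
\label{cor:kolmogorov}
Each of the following statements holds if and only if $g\le2$.
\begin{enumerate}[label=(\roman*)]
\item Every smooth real $g$-gap torus satisfies Kolmogorov's condition for its Novikov equation of order $2g$.
\item Every $T$-periodic $g$-gap torus is a nondegenerate critical manifold of the corresponding Novikov functional on $T$-periodic functions. That is, the kernel of the second variation is the tangent space of the torus.
\end{enumerate}
The largest possible corank in (i), and the largest possible excess dimension of the kernel in (ii), are both $\lfloor(g-1)/2\rfloor$.
\end{corollary}

\begin{proof}
The corank in (i) is $g-d$. The second variation in (ii) is $\cL$. Its $T$-periodic kernel has dimension $2g-d$ by Theorem~\ref{thm:decomp}, and the torus has dimension $g$, so the excess is again $g-d$. Now apply Theorem~\ref{thm:main}(i) and (ii).
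\end{proof}

Degeneracy is exceptional. The determinant of $(\mu_{i+j})$ is analytic on the connected set $\{e_0<\dots<e_{2g}\}$, and by Theorem~\ref{thm:main}(ii) it is not identically zero. The general criteria of Kn\"orrer \cite{Knorrer1985} and Zung \cite{Zung2007} establish Kolmogorov's condition near suitable singular fibers, and hence generically for analytic systems. They do not decide whether degenerate tori exist elsewhere or how large their corank is. Corollary~\ref{cor:kolmogorov} settles both questions for the smooth real finite-gap tori of the stationary KdV equations.

The better-known nondegeneracy theorems for KdV concern the \emph{temporal} frequencies at a fixed spatial period and mean. On finite-gap families that frequency map is nondegenerate in every genus, by the work of Krichever and of Bikbaev and Kuksin \cite{BikbaevKuksin1993}. This underlies the concavity results of \cite{KorotyaevKuksin,KappelerMolnar2018} and Huang's recent proof of coercivity at all finite-gap actions \cite{Huang2026}. In that setting the wavenumbers are fixed and the constants $c_i$ vary. In ours the constants are fixed and the wavenumbers vary, and the analogous statement is false from genus three on.

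Isoperiodic deformations of hyperelliptic curves are studied in \cite{GrinevichSchmidt1995} and, more recently, in \cite{DragovicShramchenko2025}. In that language, Theorem~\ref{thm:main} gives all possible dimensions of the common tangent space of an isoperiodic leaf and the family of curves belonging to one Novikov equation. In genus one, period derivatives enter the stability theory of Bronski and Johnson \cite{BronskiJohnson2010}, and Morales-Ruiz, Ramis and Zurro \cite{MoralesRamisZurro2026} construct closed-form solutions of the variational equation.

\section{Conclusions}

The dimension of the space of bounded tangent waves over a real finite-gap potential is determined by the degrees $(n,m)$ of one rational interpolant at the branch points. Either $m=g$, and the monodromy has the maximal number $g$ of nontrivial Jordan blocks, or $n+m\ge g+2$. Every pair $(g+2-m,m)$ with $2\le m\le g$ comes from a periodic potential. These two facts determine the possible monodromies in every genus. They also show that the balancing of a constant forcing by a change of first integrals, described in \cite{Salas2026} for traveling waves, is always possible in genus two and can fail in every higher genus.

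The lower bound uses the reality of the branch points, and we make no claim for complex curves. The extremal examples have very thin bands. A global description of the degenerate locus, even for $g=3$, is not attempted here.

\end{document}
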